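\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{oproblem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{strategy}[theorem]{Strategy}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\KK}{\mathbf{K}}

\begin{document}

\begin{abstract}
Paolini proved that the countable non-Desarguesian projective planes form a Borel complete class, and asked which Lenz--Barlotti classes are Borel complete. We show that all fifteen classes known to contain an infinite plane are. In each of them we attach to every infinite graph a plane of the same size which determines the graph up to isomorphism. Two further classes consist of one finite plane each. The only other class is I.6, of which no member is known. We do not decide this last case, but we prove that an infinite plane of class I.6 would yield a special Moufang set not arising from a quadratic Jordan division algebra, contrary to the standing conjectures on Moufang sets.
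\end{abstract}

\title[Lenz--Barlotti classes and Borel completeness]{Fifteen Lenz--Barlotti Classes of Projective Planes are Borel Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\begin{definition}\label{def_LB}
A projective plane is \emph{$(p,L)$-transitive} if, for every line $M\neq L$ through the point $p$, the collineations with center $p$ and axis $L$ act transitively on $M\setminus\{p,M\wedge L\}$. The set of such pairs $(p,L)$ is the \emph{figure} of the plane. A pair is a \emph{flag} if $p\in L$, and an \emph{antiflag} otherwise. The \emph{Lenz--Barlotti class} of the plane records the shape of its figure:
\begin{itemize}
\item[I.1] the empty set;
\item[I.2] one antiflag $(p,L)$;
\item[I.3] two antiflags $(p,L)$, $(q,M)$, with $p\in M$ and $q\in L$;
\item[I.4] the three antiflags formed by the vertices and sides of a triangle;
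\item[I.6] the pairs $(x,\theta(x))$, where $(p,L)$ is a flag and $\theta$ is a bijection from $L\setminus\{p\}$ onto the lines through $p$ other than $L$;
\item[II.1] one flag $(p,L)$;
\item[II.2] a flag $(p,L)$ and an antiflag $(q,M)$, with $p\in M$ and $q\in L$;
\item[III.1] the flags $(x,x\vee p)$ with $x\in L$, where $(p,L)$ is an antiflag;
\item[III.2] as in III.1, together with $(p,L)$;
\item[IVa.1] the flags with a given axis $L$;
\item[IVa.2] as in IVa.1, together with all $(p,M)$ with $q\in M$ and all $(q,M)$ with $p\in M$, where $p\neq q$ are two given points of $L$;
\item[IVb.$i$] the dual of IVa.$i$, for $i=1,2$;
\item[V.1] the flags with center $p$ or with axis $L$, where $(p,L)$ is a flag;
\item[VII.1] all flags;
\item[VII.2] all pairs.
\end{itemize}
\end{definition}

Every projective plane lies in one of these sixteen classes, except for two planes of order $9$ (Fact~\ref{fact_LB}). Paolini \cite{paolini} proved that the countable non-Desarguesian planes and the countable Pappian planes are Borel complete. His planes belong to the two extreme classes, I.1 and VII.2, and he posed the problem of determining which Lenz--Barlotti classes are Borel complete. We answer this for every class except I.6. The first step is to code graphs by planes with finitely many constants.

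\begin{theorem}\label{th_pointed}
Let $\KK$ be one of the fifteen classes of Definition~\ref{def_LB} other than {\rm I.6}. For every graph $\Gamma$ there are a plane $P_\Gamma\in\KK$ and a finite tuple $\bar q$ of its points and lines such that:
\begin{enumerate}[(1)]
\item $P_\Gamma$ has size $|\Gamma|+\aleph_0$;
\item $\Aut(\Gamma)\cong\Aut(P_\Gamma,\bar q)$ as topological groups;
\item $\Gamma_1\cong\Gamma_2$ if and only if $(P_{\Gamma_1},\bar q)\cong(P_{\Gamma_2},\bar q)$;
\item on graphs with domain $\omega$, the map $\Gamma\mapsto(P_\Gamma,\bar q)$ is Borel.
\end{enumerate}
\end{theorem}

Outside class I.1 no plane is rigid, so the constants cannot be omitted from item~(2). A general argument on open subgroups of automorphism groups does remove them from item~(3), and this gives our main result.

\begin{theorem}\label{th_main}
Let $\KK$ be as in Theorem~\ref{th_pointed}. For every infinite graph $\Gamma$ there is a plane $P^*_\Gamma\in\KK$ such that:
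\begin{enumerate}[(1)]
\item $|P^*_\Gamma|=|\Gamma|$;
\item $\Gamma_1\cong\Gamma_2$ if and only if $P^*_{\Gamma_1}\cong P^*_{\Gamma_2}$;
\item on graphs with domain $\omega$, the map $\Gamma\mapsto P^*_\Gamma$ is Borel.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor_main}
Let $\KK$ be as in Theorem~\ref{th_pointed}. Then:
\begin{enumerate}[(1)]
\item the countable planes in $\KK$ form a Borel complete class, and so have no Ulm type classification in the sense of \cite{HK};
\item $\KK$ contains $2^\kappa$ non-isomorphic planes of each infinite size $\kappa$;
\item every group is the pointwise stabilizer of a finite set in the collineation group of some plane in $\KK$.
\end{enumerate}
\end{corollary}

The results of \cite{paolini} were extended to bi-embeddability by Calderoni and Paolini \cite{CP}, and to generalized polygons and other buildings by Paolini and Quadrellaro \cite{PQ}. To our knowledge, the thirteen classes other than I.1 and VII.2 have not been treated before.

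Infinite planes in these classes are classical; see \cite[\S3.1]{dembowski}. Ours are modelled on the planes of Moulton, Naumann \cite{naumann}, Spencer \cite{spencer}, Yaqub \cite{yaqubIII,yaqubI3} and Andr\'e \cite{andre}, in which the lines over an ordered skew field are bent by a constant. In particular, the idea of lowering the class by making the constant non-central comes from the work of Yaqub and Andr\'e. We replace the ordering by a valuation, which makes the construction functorial in an arbitrary ground field of characteristic $0$. We can then apply it to the fields of Miller, Poonen, Schoutens and Shlapentokh \cite{MPSS}. For the classes IV and V we use algebras of the familiar Dickson and Andr\'e types.

Class I.6 was studied, mainly in the finite case, by J\'onsson \cite{jonsson}, L\"uneburg \cite{luneburg} and Yaqub \cite{yaqubI6}. As far as we know, it is open whether it has a member. We prove the following (the terminology is recalled in Section~\ref{sec_prel}).

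\begin{theorem}\label{th_I6}
In an infinite plane of class {\rm I.6}, the groups of $(x,\theta(x))$-homologies are the root groups of a special Moufang set on $L\setminus\{p\}$. This Moufang set is not isomorphic to $\mathbb M(J)$ for any quadratic Jordan division algebra $J$.
\end{theorem}

It is conjectured that special Moufang sets have abelian root groups, and that those with abelian root groups are all of the form $\mathbb M(J)$; see \cite{DST,DW,gruninger}.

\begin{corollary}\label{cor_char}
A Lenz--Barlotti class other than {\rm I.6} is Borel complete if and only if it contains an infinite plane. If the two conjectures above hold, then {\rm I.6} contains no infinite plane, and so it is not an exception.
\end{corollary}

Thus Paolini's problem would be fully settled by a negative answer to:

\begin{oproblem}
Is there an infinite projective plane of class {\rm I.6}?
\end{oproblem}

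\section{Preliminaries}\label{sec_prel}

Automorphism groups carry the topology of pointwise convergence. A Borel class of structures with domain $\omega$ is \emph{Borel complete} if isomorphism of graphs Borel reduces to its isomorphism relation \cite{FS}. By Baer's theorem, $(p,L)$-transitivity is equivalent to the validity of Desargues' theorem with center $p$ and axis $L$. So each Lenz--Barlotti class is first-order, and $(p,L)$-transitivity passes to subplanes containing $p$ and $L$.

\begin{fact}[Lenz, Barlotti, Pickert, Spencer; see {\cite[\S3.1]{dembowski}}]\label{fact_LB}
Every projective plane belongs to one of the classes of Definition~\ref{def_LB}, except for the nearfield plane of order $9$ and its dual, which form the classes {\rm IVa.3} and {\rm IVb.3}.
\end{fact}

\begin{definition}
A \emph{planar ternary ring} is a set with elements $0\neq1$ and an operation $T$ such that $T(0,x,b)=T(m,0,b)=b$, $T(m,1,0)=m$, $T(1,x,0)=x$, and:
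\begin{enumerate}[(T1)]
\item $T(m,x,b)=y$ has a unique solution $b$;
\item for $m\neq m'$, $T(m,x,b)=T(m',x,b')$ has a unique solution $x$;
\item for $x\ne x'$, the system $T(m,x,b)=y$, $T(m,x',b)=y'$ has a unique solution $(m,b)$.
\end{enumerate}
Its plane has affine points $(x,y)$, lines $[m,b]$ with equation $y=T(m,x,b)$, and vertical lines $[a]$ with equation $x=a$. The point at infinity of $[m,b]$ is $(m)$, and that of $[a]$ is $V$. Put $O=(0,0)$ and $U=(0)$. A pair formed by a vertex and a side of the triangle $OUV$ is called \emph{standard}. We write $m\circ x=T(m,x,0)$ and $a\oplus b=T(a,1,b)$, and call $T$ \emph{linear} if $T(m,x,b)=(m\circ x)\oplus b$.
\end{definition}

\begin{fact}[{\cite{HP}, \cite[\S3.1]{dembowski}}]\label{fact_ptr}
\begin{enumerate}[(1)]
\item The isomorphisms of planes preserving $O$, $U$, $V$ and $(1,1)$ are exactly those induced by isomorphisms of ternary rings.
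\item The plane is $(V,UV)$-transitive iff $T$ is linear and $\oplus$ is associative. In that case it is $(U,UV)$-transitive iff $m\circ x$ is $\oplus$-additive in $x$, and $(V,OV)$-transitive iff $m\circ x$ is $\oplus$-additive in $m$.
\item The plane is $(U,OV)$-transitive iff $T$ is linear and $\circ$ is associative. In that case it is $(V,OU)$-transitive iff $m\circ x$ is $\oplus$-additive in $x$, and $(O,UV)$-transitive iff $m\circ x$ is $\oplus$-additive in $m$.
\item The plane over a not necessarily associative division ring has class {\rm VII.2} if the ring is associative, {\rm VII.1} if it is alternative but not associative, and {\rm V.1} otherwise.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{MPSS}]\label{fact_MPSS}
There is a fully faithful functor $\Gamma\mapsto F_\Gamma$ from graphs, with embeddings, to fields of characteristic $0$. It is computable on graphs with domain $\omega$, and $|F_\Gamma|=|\Gamma|+\aleph_0$. The field $F_\Gamma$ is generated by the coordinates of:
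\begin{enumerate}[(a)]
\item a point $(u_i,v_i)$ for each vertex $i$, on a fixed curve over $\Q$;
\item a point for each pair $\{i,j\}$ of vertices, on a curve over $\Q(u_i,u_j)$.
\end{enumerate}
The curves are geometrically integral of genus $3$, the $u_i$ are algebraically independent, and embeddings of graphs act on the generators through their indices.
\end{fact}

In particular $\Aut(\Gamma)\cong\Aut(F_\Gamma)$ as topological groups.

\begin{fact}[{\cite[Theorem 5.5.1]{hodges}}]\label{fact_graph}
Fix a finite language. Each infinite structure $M$ in it is bi-interpretable, uniformly in $M$, with a graph $\Gamma(M)$ of the same size. Thus $M\mapsto\Gamma(M)$ preserves isomorphism, it is Borel on structures with domain $\omega$, and $\Aut(M)\cong\Aut(\Gamma(M))$ as topological groups.
\end{fact}

\begin{fact}[Schreier--van der Waerden; see {\cite[Ch.~IV]{dieudonne}}]\label{fact_psl}
For an infinite field $F$ the group $\mathrm{PSL}_3(F)$ is simple, and it determines $F$ up to isomorphism.
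\end{fact}

The remaining material is needed only for Theorem~\ref{th_I6}.

\begin{definition}[Cf.\ \cite{DS}]
A \emph{Moufang set} is a set $X$, $|X|\ge3$, with permutation groups $H_a$ ($a\in X$), its \emph{root groups}, such that $H_a$ fixes $a$, is regular on $X\setminus\{a\}$, and conjugates the root groups among themselves. Fix distinct $0,\infty\in X$. For $1\neq x\in H_\infty$, exactly one element $\mu_x=hxh'$ with $h,h'\in H_0$ interchanges $0$ and $\infty$. The Moufang set is \emph{special} if always $h=h'$.
\end{definition}

\begin{fact}[\cite{DW}]\label{fact_MJ}
A quadratic Jordan division algebra $J$, with quadratic operators $Q_x$, gives a special Moufang set $\mathbb M(J)$ on $J\cup\{\infty\}$. Here $H_\infty$ is the group of translations of $J$, and $\mu_x(y)=-Q_xy^{-1}$.
\end{fact}

We write $J^\times=J\setminus\{0\}$ and $x*y=Q_xy^{-1}$. The operation $*$ is the same in all isotopes of $J$, so in computing with it any one element may be taken as the unit. We use the standard rules
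\[
x*(x*y)=y,\qquad (x+y)*y=x*y+2x+y,\qquad x*y=y\iff y=\pm x .
\]

\begin{fact}[Zel'manov \cite{zelmanov}]\label{fact_zel}
A Jordan division algebra of characteristic $\neq2$ is the algebra of a symmetric bilinear form, or an Albert algebra over its center, or the algebra $H(A,{}^*)$ of symmetric elements of $A$. In the last case $A$ is a skew field with involution, or $A=D\times D^{\mathrm{op}}$ with the exchange involution for a skew field $D$.
\end{fact}

\section{Proof of Theorem \ref{th_pointed}}

\begin{notation}
Let $F$ be a field of characteristic $0$. Let $K$ be the quaternion algebra generated by $s,t$ with $st=-ts$ over the rational function field $C=F(s^2,t^2)$. Order $\mathbb Z^2$ lexicographically. The least exponent $(i,j)$ of a monomial $s^it^j$ in a polynomial is additive under products. So $K$ is a skew field with a valuation $v=(v_1,v_2):K^\times\to\mathbb Z^2$, trivial on $F$.

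Write $a\equiv b$ if $a,b\neq0$ and $v(a-b)>v(a)$; this is a congruence on the group $K^\times$. Let $E=\Q(s)\subseteq K$ and $\alpha(x)=sxs^{-1}$. Let $\ind(\varphi)$ be $1$ if $\varphi$ holds and $0$ otherwise. For $a,b\in K^\times$ put
\[\langle a,b\rangle=v_1(a)v_2(b)-v_2(a)v_1(b),\]
and put $\langle a,b\rangle=0$ if $ab=0$.
\end{notation}

\begin{construction}\label{con1}
On $K$ define
\[T(m,x,b)=m\,k^{e(m,x,b)}x+b,\]
where $e=0$ if $mx=0$, and otherwise $e$ and $k$ are chosen from the table according to the desired class.
\[
\begin{array}{l|cc}
 & k=1+s & k=1+s^2\\ \hline
e_1=\ind(b\equiv mx\text{ and }v(b)=0) & \text{I.1} & \text{I.2}\\
e_2=\ind(b\equiv mx) & \text{I.3} & \text{I.4}\\
e_3=v_1(m)v_1(x) & \text{II.1} & \text{II.2}\\
e_4=\langle m,x\rangle & \text{III.1} & \text{III.2}
\end{array}
\]
Note that $1+s^2$ is central, whereas $1+s$ does not commute with $t$.
\end{construction}

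\begin{construction}\label{con2}
On $K$ define $T(m,x,b)=m\circ x+b$, where $m\circ x$ is:
\begin{itemize}
\item[IVa.1] $m\,\alpha^{\delta(m)}(x)$, with $\delta(m)=\ind(v_1(m)\ne0)$;
\item[IVa.2] $m\,\alpha^{\delta(m)}(x)$, with $\delta(m)=\ind(v_1(m)\text{ is odd})$;
\item[V.1] $mx+s(m-\alpha(m))(x-\alpha(x))$;
\item[VII.2] $mx$.
\end{itemize}
For VII.1 we use instead $mx+b$ on the octonion algebra over $F(s^2,t^2,r^2)$ with standard generators $s,t,r$, where $r^2$ is a third indeterminate.
\end{construction}

\begin{lemma}
All these are planar ternary rings. In Construction~\ref{con1}, so is the restriction of $T$ to $E$.
\end{lemma}

\begin{proof}
The conditions on $0$ and $1$ are clear. Consider Construction~\ref{con1}, over $K$ or over $E$. We have $k\equiv1$, and each of the four functions satisfies:
\begin{enumerate}[$(\star)$]
\item $e(m,x,b)=e(m',x',b')$ whenever $m\equiv m'$, $x\equiv x'$ and $v(b-b')>v(mx)$.
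\end{enumerate}
Put $e^*(m,x,y)=e(m,x,y-mx)$. This also satisfies $(\star)$, and $y=T(m,x,b)$ is equivalent to $b=y-mk^{e^*(m,x,y)}x$. This proves (T1).

For (T2) we compare with the equation $(m-m')x=b'-b$, which has exactly one solution. The element $x=0$ solves either equation iff $b=b'$. On an $\equiv$-class $\Xi$ of elements $x$, the exponents $e=e(m,x,b)$ and $e'=e(m',x,b')$ are constant, and our equation reads
\[(mk^e-m'k^{e'})x=b'-b.\]
If $m\not\equiv m'$ or $e=e'$, then $mk^e-m'k^{e'}\equiv m-m'$, so the two equations have the same number of solutions in $\Xi$. Otherwise $v(b'-b)\le v(mx)$ by $(\star)$, while both left sides have value $>v(mx)$, so neither has a solution in $\Xi$. This proves (T2). Condition (T3) asks for a unique $m$ with
\[m\bigl(k^{e^*(m,x,y)}x-k^{e^*(m,x',y')}x'\bigr)=y-y',\]
and the same argument applies with left and right exchanged.

In the cases IVa the map $x\mapsto m\circ x-m'\circ x$ is $C$-linear. For $m\neq m'$ it is injective, because $\delta(m)\neq\delta(m')$ implies $v(m)\ne v(m')$. Hence it is bijective. For $x\neq0$ the map $m\mapsto m\circ x$ is bijective, because $v(m\circ x)$ determines $v(m)$ and so $\delta(m)$. These two facts give (T2) and (T3).

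In case V.1 the product is $C$-bilinear and $m\circ x\equiv mx$ for $mx\ne0$, so we have a division algebra. The octonion algebra is a division algebra because the eight coefficients of its norm form have distinct values modulo $2$ in the lexicographic valuation of $F(s^2,t^2,r^2)$.
\end{proof}

\begin{lemma}\label{lem_standard}
None of these planes, including those over $E$, has class {\rm I.6}. The points and lines $p,q,L,M$, or the triangle, which describe its figure in Definition~\ref{def_LB} are vertices and sides of $OUV$.
\end{lemma}

\begin{proof}
The maps $(x,y)\mapsto(\lambda x,\lambda' y)$, for $\lambda,\lambda'\in\Q^\times$, form a group $\Lambda$ of collineations. It preserves the figure, and hence permutes the finitely many points and lines which describe it. The only points and lines with finite $\Lambda$-orbit are the vertices and sides of $OUV$.

In class I.6 the line $L$ would thus be a side, and $\Lambda$ would contain a non-trivial homology with axis $L$. This homology fixes every $x\in L$, hence every line $\theta(x)$. So its center is $p\in L$, which is absurd.
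\end{proof}

\begin{lemma}\label{lem_notIII}
For $e=e_1$ or $e=e_3$, the plane over $E$ is not $(O,OU)$-transitive.
\end{lemma}

\begin{proof}
Over $E$ the product $\circ$ is associative. Suppose that $g$ is an $(O,OU)$-elation with $g(V)=(0,1)$. It maps the line $[1]$ to $[-1,1]$, and it fixes each line $[m,0]$.

Call $y$ \emph{good} if $v(y)=0$, $y\neq-1$ and $y\not\equiv-2$, and put $\chi(y)=(1+y)^{-1}$. For good $y$, the lines $[y,0]$ and $[-1,1]$ meet in $(\chi(y),y\chi(y))$, so this point is $g(1,y)$. Since $g$ permutes the lines through $U$ and fixes those through $O$, we get
\[g(x,y)=(x\circ\chi(y),\,y\chi(y))\quad\text{for all }x.\]
For good $b$, the line $[1,b]$ contains $(0,b)$ and the fixed point $(-b,0)$, so its image is $[\chi(b),b\chi(b)]$. Therefore, if $b$ and $y=T(1,a,b)$ are good,
\[y\chi(y)=T\bigl(\chi(b),\,a\circ\chi(y),\,b\chi(b)\bigr).\]
For $e_1$ take $a=b=1$ and $y=k+1$. The equation becomes $\frac{k+1}{k+2}=\frac1{2(k+2)}+\frac12$. For $e_3$ take $a=s$, $b=s-1$ and $y=2s-1$. It becomes $\frac{2s-1}{2s}=\frac1{2ks}+\frac{s-1}s$. Each of these forces $k=1$.
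\end{proof}

\begin{lemma}\label{lem_III}
For $e=e_4$, the plane over $K$ has a collineation fixing $U$ and interchanging $O$ and $V$.
\end{lemma}

\begin{proof}
Fix $U$ and $OV$, interchange $O$ with $V$ and $OU$ with $UV$, and for $y,b,a\neq0$ put
\[
\begin{array}{lll}
(x,y)\mapsto(k^{\langle y,x\rangle}xy^{-1},y^{-1}), & (a,0)\mapsto(a^{-1}), & (a)\mapsto(a^{-1},0),\\[2pt]
{[m,b]}\mapsto[-b^{-1}mk^{\langle m,b\rangle},b^{-1}], & [a,0]\mapsto[a^{-1}], & [a]\mapsto[a^{-1},0].
\end{array}
\]
These maps are bijective, so it suffices to see that flags go to flags. Let $(x,y)\in[m,b]$ with $mxyb\neq0$. The images are incident iff $y=mk^nx+b$, where
\[
n=\langle m,b\rangle+\langle b^{-1}m,xy^{-1}\rangle+\langle y,x\rangle=\langle m,x\rangle+\langle yb^{-1},mxb^{-1}\rangle .
\]
Two of $v(y)$, $v(mx)$, $v(b)$ coincide, so the last term vanishes, as required.

For $(x,y)\in[m,0]$ use $\langle y,x\rangle=\langle m,x\rangle$, and for $(x,0)\in[m,b]$ use $\langle m,b\rangle=\langle m,x\rangle$. For $(a,y)\in[a]$ use $\langle a^{-1},ay^{-1}\rangle=-\langle y,a\rangle$, and for $(m)\in[m,b]$ use $\langle b^{-1}m,m^{-1}\rangle=-\langle m,b\rangle$. The other flags are immediate.
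\end{proof}

\begin{lemma}\label{lem_class}
Each plane of Constructions~\ref{con1} and~\ref{con2} has the indicated class.
\end{lemma}

\begin{proof}
We use Facts~\ref{fact_LB} and~\ref{fact_ptr} and Lemma~\ref{lem_standard} throughout.

\smallskip\noindent\underline{Classes I}.
Let $e\in\{e_1,e_2\}$, so that $m\circ x=mx$. First consider the subplane over $E$. There $T$ is linear, so $(U,OV)$ is in the figure. The pair $(V,UV)$ is not, since
\[(1\oplus1)\oplus(-1)=k\neq1=1\oplus(1\oplus(-1)).\]
For $e_2$ both distributive laws hold. So the figure contains three antiflags of a triangle but not all pairs, and the class is I.4. For $e_1$ both laws fail, as $s(1\oplus1)\neq s\oplus s$. So $(U,OV)$ is the only standard antiflag in the figure, and the class is I.2, II.2 or III.2. The last two would put $(V,UV)$ or $(O,OU)$ in the figure, so the class is I.2 by Lemma~\ref{lem_notIII}.

Over $K$, a standard pair can be in the figure only if it is so over $E$. Thus no standard flag is in the figure, and the class is determined by the number of standard antiflags in it. For $e_2$ the maps $(x,y)\mapsto(x,cy)$ and $(x,y)\mapsto(xc,yc)$, $c\in K^\times$, are collineations, so $(V,OU)$ and $(O,UV)$ are present. For both $e_1$ and $e_2$, the pair $(U,OV)$ is present iff $T$ is linear. This holds for $k=1+s^2$. It fails for $k=1+s$, since then $T(t^{-1},t,1)=t^{-1}kt+1\neq k+1=1\oplus 1$.

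\smallskip\noindent\underline{Classes II and III}.
Let $e\in\{e_3,e_4\}$, so that $T(m,x,b)=m\circ x+b$ and $(V,UV)$ is in the figure. Take $(m,x)=(s,s)$ for $e_3$ and $(m,x)=(s,t)$ for $e_4$. Then $m\circ x=mkx$, whereas $m\circ(1+x)=m+mx$ and $(1+m)\circ x=x+mx$. So neither $(U,UV)$ nor $(V,OV)$ is in the figure, which excludes the classes IV, V and VII.

The class is therefore one of II.1, II.2, III.1, III.2. It is among the last two iff $(O,OU)$ is in the figure, which by Lemmas~\ref{lem_notIII} and~\ref{lem_III} happens exactly for $e_4$. It is II.2 or III.2 iff $(U,OV)$ is in the figure, that is, iff $\circ$ is associative. This holds for central $k$, because $e$ is bilinear in $v(m)$ and $v(x)$. It fails for $k=1+s$, because with $c=1+t$ we have $(m\circ c)\circ x=mckx\ne mkcx=m\circ(c\circ x)$.

\smallskip\noindent\underline{Classes IVa}.
All flags with axis $UV$ are in the figure. The flag $(V,OV)$ is not, as $(1+s)\circ t=t+st$ and $1\circ t+s\circ t=t-st$. Since $\delta(m^{-1})=\delta(m)$, the map $(x,y)\mapsto(y,x)$ is a collineation, so $(U,OU)$ is absent too. This excludes the classes V and VII. The class is then IVa.2 if $\circ$ is associative, and IVa.1 if not. The second choice of $\delta$ is a homomorphism to $\mathbb Z/2$ and gives an associative product. For the first choice, $(s\circ s)\circ t=-s^2t$ and $s\circ(s\circ t)=s^2t$.

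\smallskip\noindent\underline{Classes V and VII}.
In case V.1 we have $(t\circ t)\circ t=(1+4s)t^3$ and $t\circ(t\circ t)=(1-4s)t^3$, so the algebra is not alternative. The other two cases are clear.
\end{proof}

\begin{lemma}\label{lem_recover}
Fix one of the constructions and apply it to fields $F$ and $F'$. Let $\sigma$ be an isomorphism of the two ternary rings which fixes $s$, $t$ and the integers $-5,\dots,6$. Then $\sigma$ is an isomorphism of the underlying quaternion (or octonion) algebras.
\end{lemma}

\begin{proof}
\underline{Classes I}. Here $\sigma$ is multiplicative, and $a\oplus b=a+b$ unless $a\equiv b$. So for $a\neq0$ and $\lambda\in\{2,\dots,6\}$ we have
\[(\lambda a\oplus b)\oplus(1-\lambda)a=a+b\]
unless $\lambda a\equiv b$ or $\lambda a+b\equiv(1-\lambda)a$. Each exception occurs for at most one $\lambda$. Hence some $\lambda$ works for both $(a,b)$ and $(\sigma a,\sigma b)$, and $\sigma$ is additive.

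In all the other cases $\oplus$ is $+$, so $\sigma$ is $\Q$-linear. For the classes VII there is nothing more to prove.

\smallskip\noindent\underline{Classes II, III and IVa}. Consider the function $\lambda\mapsto(m+\lambda)\circ x-\lambda x$ on $\Q$. If $v(m)\ge0$, then $v(m+\lambda)=0$ for all but at most one $\lambda$, so the function is cofinitely equal to $mx$. If $v(m)<0$, it has the form $mx'+\lambda(x'-x)$ with $x'$ independent of $\lambda$. So in every case, if the function is cofinitely constant, then the constant is $mx$. It follows that $\sigma(mx)=\sigma(m)\sigma(x)$ for all $x$ whenever $v(m)\geq0$. The nonzero $m$ with this property form a group, which is therefore $K^\times$.

\smallskip\noindent\underline{Class V.1}. We have $s\circ x=sx$ and $x\circ s=xs$. So $\sigma$ commutes with $\alpha$ and preserves its eigenspaces $K_+$ and $K_-$. If $m$ or $x$ lies in $K_+$, then $m\circ x=mx$. If both lie in $K_-$, then $m\circ x=(1+4s)mx$, and $1+4s\in K_+$ is fixed by $\sigma$. So $\sigma$ is multiplicative.
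\end{proof}

\begin{proof}[Proof of Theorem \ref{th_pointed}]
The classes IVb follow from the classes IVa by duality. For any other class, let $P_\Gamma$ be the corresponding plane over $F=F_\Gamma$. By Lemma~\ref{lem_class} it lies in $\KK$. Let $\bar q$ list $O,U,V$ and the points $(c,c)$ for $c=-5,\dots,6,s,t$ (and $r$, in case VII.1). Item (1) is clear, and (4) holds because $v$ and $T$ are computable from the field $F$.

An isomorphism $F_{\Gamma_1}\to F_{\Gamma_2}$ extends to an isomorphism of algebras fixing $s,t$ (and $r$). The extension preserves $v$ and $T$, and so gives an isomorphism $(P_{\Gamma_1},\bar q)\to(P_{\Gamma_2},\bar q)$.

Conversely, by Fact~\ref{fact_ptr}(1) and Lemma~\ref{lem_recover}, every such isomorphism of planes comes from an isomorphism $\sigma$ of algebras fixing $s,t$ (and $r$). It restricts to the centers, which are purely transcendental over $F_{\Gamma_1}$ and $F_{\Gamma_2}$. A curve of positive genus gains no points in a purely transcendental extension. So $\sigma$ sends first the generators (a), and then the generators (b), of Fact~\ref{fact_MPSS} into $F_{\Gamma_2}$. By symmetry $\sigma(F_{\Gamma_1})=F_{\Gamma_2}$, and $\sigma$ is determined by this restriction.

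With Fact~\ref{fact_MPSS}, this gives (3) and the group isomorphism in (2). The latter is a homeomorphism, because each point or line involves only finitely many elements of $F_\Gamma$, and each $c\in F_\Gamma$ is determined by the point $(c,c)$.
\end{proof}

\section{Proof of Theorem \ref{th_main}}

\begin{strategy}
By Theorem~\ref{th_pointed}(2), the group $\Aut(P_\Delta)$ has an open subgroup isomorphic to $\Aut(\Delta)$. So it is enough to code $\Gamma$ in a graph $\Delta$ in such a way that $\Gamma$ can be recovered from \emph{any} open subgroup of $\Aut(\Delta)$.
\end{strategy}

\begin{construction}
For a group $G$, let $M(G)$ be the structure with three sorts: the group $G$; the set $\omega$ with its successor function; and the set $\omega\times G$, with its projection to $\omega$ and the action $(n,x)\cdot h=(n,xh)$ of $G$. Its automorphisms are given by
\[(n,x)\mapsto(n,g_n\sigma(x)),\qquad (g_n)_{n<\omega}\in G^\omega,\quad\sigma\in\Aut(G).\]
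Let $G_n$ consist of those with $\sigma=\mathrm{id}$ and $g_m=1$ for $m\neq n$. Each $G_n$ is a normal subgroup isomorphic to $G$, and each neighborhood of the identity contains all but finitely many $G_n$.
\end{construction}

\begin{lemma}\label{lem_open}
Let $G$ and $G'$ be non-abelian simple groups. If $\Aut(M(G))$ and $\Aut(M(G'))$ have topologically isomorphic open subgroups, then $G\cong G'$.
\end{lemma}

\begin{proof}
Let $\varphi:H\to H'$ be such an isomorphism. Choose $n_0$ with $G'_m\le H'$ for all $m\ge n_0$. Let $W$ be the open subgroup of $\Aut(M(G'))$ defined by $g_0=\dots=g_{n_0}=1$. For large $n$ we have $G_n\le H$ and $S:=\varphi(G_n)\le W$. The groups $S$ and $G'_m$, for $m\geq n_0$, are simple normal subgroups of $H'$. So either $S=G'_m$ for some $m$, and we are done, or $S$ centralizes all of them.

In the second case each element $((g_m),\sigma)$ of $S$ satisfies $g_m\sigma(h)g_m^{-1}=h$ for all $h\in G'$ and $m\ge n_0$. Taking $m=n_0$ gives $\sigma=\mathrm{id}$. Since $G'$ is centerless, all $g_m$ are then trivial. So $S=1$, a contradiction.
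\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
Let $\Gamma^+$ be the graph which Fact~\ref{fact_graph} associates with $M(\mathrm{PSL}_3(F_\Gamma))$, and put $P^*_\Gamma=P_{\Gamma^+}$. Every step preserves size and isomorphism, and is Borel on structures with domain $\omega$.

Suppose $P^*_{\Gamma_1}\cong P^*_{\Gamma_2}$. By Theorem~\ref{th_pointed}(2), the collineation group of this plane has open subgroups isomorphic to $\Aut(\Gamma_1^+)$ and to $\Aut(\Gamma_2^+)$. Their intersection is open in both. Lemma~\ref{lem_open} gives $\mathrm{PSL}_3(F_{\Gamma_1})\cong\mathrm{PSL}_3(F_{\Gamma_2})$, and Facts~\ref{fact_psl} and~\ref{fact_MPSS} give $\Gamma_1\cong\Gamma_2$.
\end{proof}

\section{Proof of Theorem \ref{th_I6}}

Fix an infinite plane of class I.6. Put $X=L\setminus\{p\}$. For $a\in X$, let $H_a$ be the group of $(a,\theta(a))$-homologies, and let $Y_a=\theta(a)\setminus\{p\}$. The group $H_a$ is regular on $X\setminus\{a\}$ and fixes $Y_a$ pointwise. Every collineation preserves the figure, so the $H_a$ are the root groups of a Moufang set on $X$. The elementary observations which follow may overlap with those in \cite{jonsson,luneburg,yaqubI6}.

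For $a\neq b$, let $f_{ab}:Y_a\to Y_b$ be the projection from the point $a$. Conjugating by $H_a$ shows that the permutation $f_{ba}f_{ab}$ of $Y_a$ does not depend on $b$. Together these permutations form a permutation $z$ of the points off $L$, which commutes with all $f_{ab}$. The line joining $a$ to $R\in Y_a$ consists of $a$, $R$ and the points $f_{ab}(R)$. So $z$ extends to a $(p,L)$-elation, which commutes with all collineations. Moreover $z\neq1$, as otherwise $R$ and $f_{ab}(R)$ would lie on a line through $a$ and on a line through $b$.

\begin{notation}
Let $G$ be the group generated by $z$ and all $H_a$, and let $Z$ be the kernel of its action on $X$. Then $Z$ consists of $(p,L)$-elations, so it acts freely on the points off $L$. It is central in $G$, because $[Z,H_a]\le Z\cap H_a=1$.

Fix $0,\infty\in X$, and regard each $\mu_x\in H_0xH_0$ as a collineation. Let $f=f_{0\infty}\cup f_{\infty0}$. This permutation of $Y_0\cup Y_\infty$ commutes with the $\mu_x$, and $f^2=z$. Put $Y=Y_0$, and let $g_x$ be the permutation $f^{-1}\mu_x$ of $Y$.
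\end{notation}

\begin{lemma}\label{lem_sharp}
For $R\in Y$, the points $R$, $z^{-1}R$ and $g_xR$ $(1\ne x\in H_\infty)$ list $Y$ without repetition. The Moufang set is special.
\end{lemma}

\begin{proof}
Each point of $Y_\infty$ lies on exactly one line $b\vee R$ with $b\in X$. For $b=0$ and $b=\infty$ we get the points $fR$ and $f^{-1}R$. Otherwise write $b=h(\infty)$ with $h\in H_0$, and let $hxh^{-1}$ be the element of $H_b$ sending $0$ to $\infty$. It fixes the line $b\vee R$, which therefore meets $Y_\infty$ in $hxh^{-1}R=hxR=\mu_xR$. Since $x(0)=h^{-1}(\infty)$, the correspondence $b\mapsto x$ is a bijection onto $H_\infty\setminus\{1\}$. This proves the first claim.

In particular $x\mapsto\mu_x$ is injective. Exchanging the roles of $0$ and $\infty$, we see that $\mu=\mu_x$ lies in $H_\infty hH_\infty$ for at most one $h\in H_0$. But if $\mu=hxh'$, then
\[\mu=xh'(\mu^{-1}h\mu)=(\mu h'\mu^{-1})hx,\]
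and both bracketed factors lie in $H_\infty$. So $h=h'$.
\end{proof}

For the rest of the section we assume that the Moufang set is $\mathbb M(J)$, and look for a contradiction. Let $N$ be the permutation group on $Y$ generated by $Z$ and the $g_x$, $x\in J^\times$. A product of an element of $Z$ and $n$ of the $g_x$ is called \emph{even} or \emph{odd} according to $n$. Even elements are induced by elements of $G$ fixing $0$ and $\infty$.

We have $\mu_{-x}=\mu_x^{-1}$ and $\mu_x^2\in Z$. The element $\mu_x\mu_y\mu_x^{-1}$ interchanges $0$ and $\infty$, and lies in $H_\infty hH_\infty$ for the $h\in H_0$ with $h(\infty)=\mu_x(y)$. By the identity in the last proof, it equals $\mu_{-\mu_x(y)}$. Hence
\[g_x^2\in Z,\qquad g_{-x}\in Zg_x,\qquad g_xg_yg_x^{-1}=g_{x*y}.\]
So $N$ acts on $J^\times$ by $ng_yn^{-1}=g_{n\cdot y}$. Even elements act as they do on $X$, and in particular linearly over the centroid of $J$. Using Lemma~\ref{lem_sharp}, we record:
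\begin{enumerate}
\item[$(\star_1)$] two elements of the same parity which act alike on $J^\times$ differ by an element of $Z$;
\item[$(\star_2)$] if $n\in N$ fixes $R$, then $n$ fixes $g_xR$ iff $n\cdot x=x$;
\item[$(\star_3)$] if $g_xR\notin ZR$, then $B_R(x):=\{y:g_yR\in Zg_xR\}$ has $|Z|$ elements, and it is closed under $y\mapsto-y$ and $y\mapsto x*y$.
\end{enumerate}

Suppose that $|Z|>2$, and fix $c\in Z\setminus\{1,z^{-1}\}$. Define $e(R)\in J^\times$ by $g_{e(R)}R=cR$, so that $e(nR)=n\cdot e(R)$ for $n\in N$. The element $c^{-1}g_{e(R)}$ fixes $ZR$ pointwise. By $(\star_2)$ its fixed points are exactly $R$, $z^{-1}R$ and $g_{\pm e(R)}R$, all of which lie in $ZR$. Therefore:
\begin{enumerate}
\item[$(\star_4)$] if $|Z|>2$, then $|Z|=3$ in characteristic $2$, and $|Z|=4$ otherwise.
\end{enumerate}

\begin{lemma}
The characteristic of $J$ is not $2$.
\end{lemma}

\begin{proof}
Otherwise $y\mapsto x*y$ is an involution of $B_R(x)$ whose only fixed point is $x$. So $|Z|=3$, and $B_R(x)=\{x,y,w\}$ with $w=x*y=y*x$. Taking $x$ as the unit, we get $y^{-1}=w=y^2$, so $Q_{1+y}(1+y+y^2)=1+y+y^3+y^4=0$. Hence the elements of $B_R(x)$ add up to $0$.

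If $e(g_aS)=e(S)$, then $a*e(S)=e(S)$, so $a=e(S)$ and $g_aS\in ZS$. Thus the function $e$ separates the $Z$-orbits. Writing $e=e(R)$, we obtain $B_R(x)=\{y:y*e=x*e\}$ for $x\neq e$. Since $(y+e)*e=y*e+e$, it follows that $B_R(x+e)=B_R(x)+e$. Adding up the elements of both sides gives $0=3e$, which is false.
\end{proof}

Two cases remain.

If $|Z|=4$, then for $x\neq\pm e(R)$ we have $B_R(x)=\{\pm x,\pm y\}$ with $x*y=-y$ and $y*x=-x$. The element $\tau_x=g_xg_y$ preserves $ZR$. Consequently:
\begin{enumerate}
\item[$(\star_5)$] $\tau_x\cdot e(R)=e(R)$ and $\tau_x\cdot x=-x$.
\end{enumerate}

If $|Z|=2$, then $\mu_x^2=z$, because $\mu_x\neq\mu_{-x}$. Consequently:
\begin{enumerate}
\item[$(\star_6)$] $g_x^2=1$ and $g_{-x}=zg_x$; no $g_x$ preserves a $Z$-orbit; and $g_xg_y$ preserves a $Z$-orbit only if $x=\pm y$.
\end{enumerate}

\begin{lemma}
The centroid of $J$ is $\F_3$.
\end{lemma}

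\begin{proof}
Let $\lambda\neq0,\pm1$ be a scalar. If $|Z|=4$, then $x=\lambda e(R)$ contradicts $(\star_5)$. If $|Z|=2$, then $h=g_{\lambda x}g_x$ acts on $J$ as $\lambda^2$, and $hR=g_yR$ for some $y$, by $(\star_6)$. So $h^{-1}g_y$ fixes $R$. But it lies in $Zg_{y/\lambda}$ by $(\star_1)$, contrary to $(\star_6)$.
\end{proof}

Over $\F_3$, Albert algebras and division algebras of bilinear forms are finite. So $J=H(A,{}^*)$ as in Fact~\ref{fact_zel}. We say that $g_{x_1}\cdots g_{x_n}$ is \emph{represented} by $w=x_1x_2^{-1}x_3\cdots\in A^\times$. It acts by $y\mapsto wyw^*$ if $n$ is even, and by $y\mapsto wy^{-1}w^*$ if $n$ is odd. We also need:
\begin{enumerate}
\item[$(\star_7)$] for each $c\in J^\times$ there is $b$ with $b*c\neq\pm c$.
\end{enumerate}
Indeed, take $c$ as the unit and $b\notin\F_3$. Then $b^2\neq1$, and if $b^2=-1$ then $(b+1)^2=2b\neq\pm1$.

\begin{lemma}
$|Z|=2$.
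\end{lemma}

\begin{proof}
Suppose $|Z|=4$. Put $e=e(R)$ and choose $x$ with $x':=x*e\neq\pm e$. The elements $\tau_x=g_xg_y$ and $\tau_{x'}=g_{x'}g_{y'}$ are represented by $i=xy^{-1}$ and $i'=x'y'^{-1}$. Both square to $-1$, since $x*y=-y$ and $x'*y'=-y'$.

The element $\tau_x$ preserves $Zg_xR$, so it fixes $e(g_xR)=x'$. Some element of $Z\tau_x$ fixes $R$, and hence fixes $Zg_{x'}R$ pointwise. So $\tau_x\cdot y'=y'$ by $(\star_2)$. From $ix'i^*=x'$ and $iy'i^*=y'$ we see that $i$ commutes with $i'$. Hence $i'=\pm i$ in each simple factor of $A$, and $\tau_{x'}$ acts on $J$ as $\pm\tau_x$. This is impossible, because the two maps agree at $e$ and have opposite values at $x'$.
\end{proof}

Now $z=g_{-x}g_x$, so every element of $N$ is a word in the $g_x$.

\begin{lemma}\label{lem_nu}
No even element acts on $J$ as $-1$.
\end{lemma}

\begin{proof}
Let $\nu$ be one. Then $\nu g_x=zg_x\nu$, so $\nu$ commutes with the even elements, and $\nu^2\in Z$. If $\nu$ preserved an orbit $ZR$, we could assume $\nu R=R$. Then $z\nu$ would fix all points outside $ZR$, and so some $x\in J^\times$ by $(\star_2)$, which is absurd. So $\nu$ preserves no $Z$-orbit.

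Write $\nu R=g_eR$ and choose $x\neq\pm e$. Then $\nu g_xR=g_yR$ for some $y\neq\pm x$. The element $\tau=g_xg_y$ sends $R$ to $z\nu R$, so $\tau^2=g_{x*y}g_y$ preserves $ZR$. By $(\star_6)$ we get $x*y=-y$. Thus $\tau$ is represented by $i=xy^{-1}$, with $i^2=-1$.

Both $g_{\tau\cdot e}$ and $g_{-e}$ send $\nu R$ to $\nu^2R$, so $iei^*=-e$. This says that $ie\in J$, and then $\tau\in Zg_{ie}g_e$ by $(\star_1)$. As $\tau R\in Zg_eR$, the map $g_{ie}$ preserves $Zg_eR$, contrary to $(\star_6)$.
\end{proof}

\begin{lemma}\label{lem_inv}
If $\rho\in N$ is even and has a fixed point, and $\rho^2$ acts trivially on $J$, then $\rho=1$.
\end{lemma}

\begin{proof}
It suffices to show that $\rho$ acts trivially on $J$. Suppose not, and choose $x\ne0$ with $\rho\cdot x=-x$. Let $u$ represent $\rho$, and put $\kappa=u-u^{-1}$. From $uxu^*=-x$ we get $\kappa x\in J$. If $\kappa=0$, then $u=\pm1$ in each simple factor of $A$. So $\rho$ acts as $-1$, contrary to Lemma~\ref{lem_nu}.

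Let $\kappa\neq0$. Since $u^2$ acts trivially, $(u^2)^*=u^{-2}$ and $u^2$ commutes with $J$. So $\lambda=2-u^2-u^{-2}$ is a central element of $J$, that is, $\lambda\in\F_3$. The element $g_{\kappa x}g_x$ is represented by $\kappa=u(1-u^{-2})$, and therefore acts as $\lambda\rho$. Lemma~\ref{lem_nu} gives $\lambda=1$, so $\rho\in Zg_{\kappa x}g_x$. As $\rho$ has a fixed point, $\kappa x=\pm x$ by $(\star_6)$. Then $\rho\in Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_I6}]
In view of Lemma~\ref{lem_sharp}, it remains to refute the assumption on $\mathbb M(J)$. Choose $b,c$ as in $(\star_7)$, and $R\in Y$. By $(\star_6)$ there is $a$ such that $\pi=g_ag_bg_c$ fixes $R$. Let $w$ represent $\pi$. Then $\pi^2$ is represented by $u=w(w^*)^{-1}$, and it fixes $d=w+w^*\in J$.

We claim that $\ell=u+u^{-1}$ lies in $\F_3$. If $d=0$, then $u=-1$, so assume that $d\neq0$ and $\ell\notin\F_3$. Each $y\in J$ fixed by $\pi^2$ satisfies $yu^*=u^{-1}y$, and hence $y\ell^*=\ell y$. In particular $\ell d\in J^\times$, and $\ell d\neq\pm d$. The element $h=g_{\ell d}g_d$ is represented by $\ell$. It commutes with $\pi^2$, which fixes $d$ and $\ell d$. By $(\star_6)$ we have $hR=g_yR$ for some $y$, and by $(\star_2)$ this $y$ is fixed by $\pi^2$. So $\ell^{-1}y\in J$, and $h^{-1}g_y\in Zg_{\ell^{-1}y}$ by $(\star_1)$. But $h^{-1}g_y$ fixes $R$, contrary to $(\star_6)$. The claim follows.

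Thus $u^2+1=0$ or $(u\pm1)^2=0$. As $A$ has no nonzero nilpotents, $u^2=\pm1$. So $\pi^4$ acts trivially on $J$, and $\pi^2=1$ by Lemma~\ref{lem_inv}.

If $\pi$ preserved every $Z$-orbit, then $g_bg_c$ would act on the orbits as the involution $g_a$. Then $(g_bg_c)^2=g_{b*c}\,g_c$ would preserve them, contrary to the choice of $b$ and $c$. Hence $\pi S=g_yS$ for some $S$ and $y$. The involutions $g_y$ and $\pi g_y\pi=g_{\pi\cdot y}$ both interchange $S$ and $\pi S$, so they are equal by Lemma~\ref{lem_sharp}. Therefore $\pi g_y$ is an even element of order at most $2$ which fixes $S$. Lemma~\ref{lem_inv} gives $\pi=g_y$. This is a contradiction, since $\pi$ fixes $R$ and $g_y$ has no fixed point.
\end{proof}

\section{Other proofs}

\begin{proof}[Proof of Corollary \ref{cor_main}]
Item (1) is Theorem~\ref{th_main} for graphs with domain $\omega$; see \cite{FS,HK} for the consequence on Ulm invariants. Item (2) follows from the same theorem, as there are $2^\kappa$ non-isomorphic graphs of size $\kappa$. Item (3) follows from Theorem~\ref{th_pointed}(2), since every group is the automorphism group of a graph \cite{sabidussi}.
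\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_char}]
Combine Fact~\ref{fact_LB}, Corollary~\ref{cor_main}(1) and Theorem~\ref{th_I6}.
\end{proof}

\end{document}
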